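\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\oW}{{\overline{W}}}
\newcommand{\KK}{\mathcal{K}3}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Quadratic forms modulo 2 and $G_2$-manifolds]{Quadratic forms modulo 2
and the matching of $K3$ surfaces for compact irreducible $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kovalev and Lee gives conditions under which two threefolds with
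anticanonical $K3$ divisors can be deformed to a matching pair, and so yield a
compact 7-manifold with holonomy $G_2$. The difficult step is to place the two
polarizing lattices perpendicularly in the $K3$ lattice.

We give a short proof of the full theorem. The lattices are embedded one prime
at a time, by writing a quadratic form as a sum of products of linear forms. No
discriminant forms or machine calculations are used. The only condition to be
checked is one modulo~2, and we show that it cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A compact $G_2$-manifold is called irreducible when the holonomy of its metric is
the whole group $G_2$. The earliest examples are due to Joyce~\cite{Jo}. Many
more come from the generalized, or twisted, connected sum of Kovalev~\cite{Ko},
whose analytic foundations were completed by Haskins, Hein and
Nordstr\"om~\cite{HHN}. Its input is a pair of threefolds with anticanonical
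$K3$ divisors which `match' under a hyper-K\"ahler rotation. The main theorem of
Kovalev and Lee \cite[theorem~5.3]{KL} produces a matching in two situations:
(a) when the two polarizing lattices have perpendicular primitive embeddings in
the $K3$ lattice, and (b) when each threefold comes from a Fano threefold, or
from one of certain non-symplectic involutions.

In this paper we give a simpler proof of that theorem, restated below as
Theorem~\ref{main}. Most of the original proof is spent on showing that (b)
implies (a). It uses Nikulin's theory of discriminant forms~\cite{Ni1}, a
lattice reduction algorithm, a 2-adic calculation whose details are omitted, and
separate constructions for lattices of rank~5. We replace all of these by one
observation. Over the $p$-adic integers the $K3$ lattice is a sum of eleven
hyperbolic planes, and a quadratic form is embedded in hyperbolic planes as soon
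as it is written as $\sum x_i\ell_i(x)$ with $\ell_i$ linear. It then remains to
count planes, and to find a few classes with even intersection numbers on the
Fano threefolds with $b^2=4$ or~$5$. This also repairs the treatment of rank~4
in~\cite{KL}; see the remark closing~\S\ref{lattices}.

The closest later work is that of Corti, Haskins, Nordstr\"om and
Pacini~\cite[\S 6]{CHNP}. They develop the passage from lattices to matchings in
greater generality, and they obtain the embeddings from Nikulin's criteria,
notably when the two ranks add up to at most~11. In (b) the sum can be as large
as~20. Our final genericity argument is a version of the one in
\cite{Ko,KL,CHNP} and is not claimed as new. The diagonal
embeddings~\eqref{diag} are used for $E_8$ in~\cite{KL}. The local--global
principle and the embedding of a lattice in hyperbolic planes are classical (see
\cite{OM} and \cite[\S I.2]{BHPV}). What is new is their combination in
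Proposition~\ref{perp} and the verification in Proposition~\ref{types}.

We review the connected sum in \S\ref{sum}, quoting the gluing theorem as is done
in~\cite{KL}. The embeddings are constructed in \S\ref{lattices} and applied to
threefolds in \S\ref{3fold}. The main theorem is stated and proved in
\S\ref{g2mfds}. An appendix lists the Fano threefolds that we need from the
Mori--Mukai classification. No result of~\cite{KL} is assumed.

\section{The connected sum construction}
\label{sum}

By a {\em block} we mean a pair $(\oW,D)$ in which $\oW$ is a simply-connected
compact K\"ahler threefold, $D\in|-K_\oW|$ is a smooth $K3$ surface with
holomorphically trivial normal bundle, and $W=\oW-D$ has finite fundamental
group. A {\em deformation} of a block is a block joined to it by a chain of
smooth families of blocks.

Every block is projective, for the following reason (cf.~\cite[\S 2]{KL}). Serre
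duality gives $H^2(K_\oW)=H^3(\mco_\oW)=0$. Hence $H^2(\mco_\oW)$ is the kernel
of a surjection $H^2(\mco_D)\to H^3(K_\oW)$ between one-dimensional spaces. So
$h^{2,0}(\oW)=0$, and Kodaira's theorem applies.

The {\em polarizing lattice} $N$ of a block consists of the classes in
$H^2(D,\Z)$ which lie in the image of $H^2(\oW,\Q)$. It is primitive and even,
and has signature $(1,\rk N-1)$ by the Hodge index theorem. The end of $W$ is
$D\times S^1\times\RE_{>0}$, so there is a restriction map
$\iota:H^2(W,\RE)\to H^2(D,\RE)$. Its image is $N\otimes\RE$, because
$H^3(\oW,W)\cong H^1(D)=0$. We put $d=\dim\ker\iota$.

\begin{defi}\label{matching}
Blocks $(\oW_1,D_1)$ and $(\oW_2,D_2)$ satisfy the {\em matching condition} if
there are classes $\kappa_I^j,\kappa_J^j,\kappa_K^j\in H^2(D_j,\RE)$, all of the
same square, and an isometry $h:H^2(D_2,\Z)\to H^2(D_1,\Z)$ with the following
properties. The class $\kappa^j_I$ is the restriction of a K\"ahler class
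of~$\oW_j$, the class $\kappa_J^j+i\kappa_K^j$ spans $H^{2,0}(D_j)$, and
\[
h(\kappa_I^2)=\kappa_J^1,\qquad h(\kappa_J^2)=\kappa_I^1,\qquad
h(\kappa_K^2)=-\kappa_K^1 .
\]
(The superscripts here are labels.)
\end{defi}

\begin{theorem}[{\cite[\S\S 4, 5]{Ko}, with \cite[theorem~D]{HHN}; see also
\cite[\S 3]{CHNP}}]\label{glue}
If two blocks satisfy the matching condition, then $h=f^*$ for a diffeomorphism
$f:D_1\to D_2$. Truncate the ends of $W_1\times S^1$ and $W_2\times S^1$, and
identify their boundaries $D_j\times S^1\times S^1$ by
$(y,\theta_1,\theta_2)\mapsto(f(y),\theta_2,\theta_1)$. The resulting compact
7-manifold $M$ has finite fundamental group and carries a metric with holonomy
equal to~$G_2$.
\end{theorem}

Let $L_1,L_2$ be the polarizing lattices of the two blocks and set
$n=\rk(L_1\cap h(L_2))$. Then
\begin{equation}\label{b2}
b^2(M)=n+d_1+d_2 .
\end{equation}
To see this, use the Mayer--Vietoris sequence with real coefficients. Since
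$H^1(W_j)=0$ and the circles are interchanged, the first cohomology groups of the
two halves together map onto $H^1(D_1\times S^1\times S^1)$. So $H^2(M)$ is the
kernel of $\iota_1-h\iota_2:H^2(W_1)\oplus H^2(W_2)\to H^2(D_1)$, which
gives~\eqref{b2}.

\section{Perpendicular sublattices of the $K3$ lattice}
\label{lattices}

All lattices are even and non-degenerate, and direct sums are orthogonal. We
write $x\cdot y$ for the bilinear form and put $q(x)=\frac12x^2$, so that
$q(x+y)=q(x)+q(y)+x\cdot y$. The hyperbolic plane $H$ is $\Z^2$ with
$q(s,t)=st$, and $N(2)$ denotes $N$ with its form doubled. The $K3$ lattice is
$L=2(-E_8)\oplus3H$. An isometric embedding is {\em primitive} if its cokernel is
torsion-free. For a prime $p$ we write $\Z_p$ for the $p$-adic integers and
$N_p=N\otimes\Z_p$.

\begin{defi}\label{AB}
A lattice $N$ of signature $(1,r-1)$ is of {\em type A} if it embeds primitively
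in $-E_8(2)\oplus H$. It is of {\em type B} if $r\le5$ and $q$ vanishes
modulo~2 on a subspace of $N/2N$ of codimension at most~2.
\end{defi}

\begin{prop}\label{perp}
If each of $N_1$, $N_2$ is of type A or of type B, then $N_1\oplus N_2$ has an
embedding in $L$ which is primitive on $N_1$ and on $N_2$.
\end{prop}

We first recall why it is enough to work at one prime at a time.

\begin{lemma}\label{local}
Let $N=N_1\oplus N_2$ have signature $(t_+,t_-)$ with $t_+\le3$ and $t_-\le19$.
Suppose that for each prime $p$ there is an embedding $\phi_p:N_p\to L_p$ which
is primitive on both summands. Then there is such an embedding $N\to L$.
\end{lemma}

\begin{proof}
The space $N\otimes\Q$ embeds in $L\otimes\Q$ over every completion of~$\Q$. By
the Hasse--Minkowski theorem \cite[66:3]{OM} it does so over $\Q$, and we regard
it as a subspace. For all $p$ outside a finite set $\Sigma$, the lattice $N_p$ is
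unimodular and contained in $L_p$, so it is a direct summand of~$L_p$.

For $p\in\Sigma$, Witt's theorem extends $\phi_p$ to an isometry $g_p$ of
$L\otimes\Q_p$. There is a lattice $L'\subset L\otimes\Q$ with
$L'_p=g_p^{-1}(L_p)$ for $p\in\Sigma$ and $L'_p=L_p$ for all other $p$
\cite[81:14]{OM}. It is even and unimodular and contains each $N_j$ primitively,
since these properties hold at every prime. An indefinite even unimodular lattice
is determined by its signature \cite[chapter~V]{Se}, so $L'\cong L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{perp}]
Both ranks are at most 10, so the signature condition of Lemma~\ref{local} holds.
Fix $p$ and work over~$\Z_p$.

We have $-E_8\cong4H$. Indeed, an even unimodular $\Z_p$-lattice of rank at
least~3 has a primitive isotropic vector, by Chevalley's theorem and Hensel's
lemma, and so splits off~$H$. After three steps we are left with a plane whose
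determinant is minus a square. This plane is isotropic too, so it is~$H$. It
follows that $L\cong11H$, and that a lattice of type A embeds primitively in
\begin{equation}\label{modelA}
H\oplus4H(2).
\end{equation}

Let $N$ be of type B. Since $GL_r(\Z)\to GL_r(\Z/2)$ is onto, $N$ has a basis
$e_1,\dots,e_r$ such that $q$ is even on the span of the $e_i$ with $i\ge3$. In
the expansion $q(x)=\sum_{i\le k}q_{ik}x_ix_k$, the coefficients with $i\ge3$ are
then even. Collecting the terms with a given $i$, we get
\[
q=x_1\ell_1+x_2\ell_2+2(x_3\ell_3+x_4\ell_4+x_5\ell_5),
\]
where the $\ell_i$ are integral linear forms and $x_i=\ell_i=0$ for $i>r$. Thus
$x\mapsto(x_i,\ell_i(x))_{i=1}^5$ is an isometric embedding of $N$ in
\begin{equation}\label{modelB}
2H\oplus3H(2).
\end{equation}
It is primitive, because projection to the coordinates $x_i$ is a left inverse.

Finally, the two maps
\begin{equation}\label{diag}
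mH(2)\to mH\oplus mH,\qquad x\mapsto(x,x)\quad\text{and}\quad x\mapsto(x,-x),
\end{equation}
are primitive embeddings with perpendicular images. Take $m=3$ if both lattices
are of type B, and $m=4$ otherwise. Use \eqref{diag} for the copies of $H(2)$ in
the two models \eqref{modelA}, \eqref{modelB}, and give each copy of $H$ a plane
of its own. For the pairs of types AA, AB and BB this takes
\[
1+1+8=10,\qquad 1+2+8=11,\qquad 2+2+6=10
\]
hyperbolic planes, and eleven are available.
\end{proof}

\begin{remark}
The condition modulo 2 is necessary. The primitive embedding of
$-E_8(2)\oplus H$ in $L$ is unique up to isometry \cite[theorem~1.14.4]{Ni1}, and
its orthogonal complement is $-E_8(2)\oplus2H$. On any sublattice of this
complement $q\equiv s_1t_1+s_2t_2\pmod 2$, which vanishes where $s_1=s_2=0$. For
$H\oplus(-A_2)$, however, $q\equiv xy+z^2+zw+w^2$ vanishes on no
two-dimensional subspace. So this lattice of rank~4 does not embed in
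$-E_8(2)\oplus2H$. The argument for such an embedding in
\cite[proposition~5.5(ii)]{KL} uses only the rank. It therefore needs further
input, which the next section provides for the lattices in the theorem.
\end{remark}

\section{Threefolds of Fano type and of non-symplectic type}
\label{3fold}

For a smooth projective threefold $V$, let $L(V)$ be $H^2(V,\Z)$ with the form
$x\cdot y=\int_Vx\smile y\smile c_1(V)$. A block of {\em Fano type} is obtained
from a Fano threefold $V$ and a smooth $S\in|-K_V|$ by blowing up a smooth
connected curve in $\bigl|-K_V|_S\bigr|$, with $D$ the proper transform of~$S$.
The exceptional divisor restricts to $-K_V|_S$, so the Lefschetz theorem
identifies the polarizing lattice with $L(V)$.

A block of {\em non-symplectic type} starts from a $K3$ surface $S$ with an
involution $\rho$ which has fixed points and acts as $-1$ on $H^{2,0}(S)$, and
from an involution $\psi$ of~$\CP^1$. Here $\oW$ is the quotient by $(\rho,\psi)$
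of the blow-up of $S\times\CP^1$ along the fixed curves, and $D$ is the image of
a general $S\times\{t\}$. The rational cohomology of a quotient is the invariant
part, so the polarizing lattice is the sublattice of $H^2(S,\Z)$ fixed
by~$\rho^*$. Nikulin \cite[\S 4]{Ni2} classified these lattices by triples
$(r,a,\delta)$, where $r$ is the rank, $(\Z/2)^a$ is the discriminant group and
$\delta\in\{0,1\}$. We need two facts from his list: the triple $(10,8,0)$ gives
$-E_8(2)\oplus H$, and $a\ge r-2$ whenever $r\le5$.

\begin{prop}\label{types}
Let a block be of Fano type, or of non-symplectic type with $r\le5$ or
$(r,a,\delta)=(10,8,0)$. Then its polarizing lattice $N$ is of type A or of
type~B.
\end{prop}

\begin{proof}
{\em Non-symplectic type.} The case $(10,8,0)$ is of type A. If $r\le5$, the
alternating form $x\cdot y$ on $N/2N$ has a radical of dimension $a\ge r-2$.
Adding at most one vector to the radical gives a subspace of codimension at
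most~1 on which $x\cdot y$ vanishes. There $q$ is linear, and its kernel shows
that $N$ is of type B.

{\em Fano type, $b^2(V)\le3$.} A quadratic form in three variables over $\Z/2$
has a non-trivial zero, and in fewer variables there is nothing to prove. So $N$
is of type B.

For the remaining cases we use the standard formulae for a blow-up $V\to Y$ with
exceptional class~$e$. As a group $L(V)=L(Y)\oplus\Z e$, and the form on $L(Y)$
is unchanged. If the centre is a point or a smooth rational curve $C$, then
$e^2=-2$, and for $x\in L(Y)$ the product $x\cdot e$ is $0$ or $\deg x|_C$,
respectively. Disjoint exceptional divisors are orthogonal. By the classification
recalled in the Appendix, two cases are left.

{\em Products $V=\CP^1\times S_k$, where $S_k$ is $\CP^2$ blown up in $9-k\le 8$
points.} Further blow-ups embed $L(V)$ primitively in $L(\CP^1\times S_1)$, so we
may take $k=1$. Let $f$ be the class of $\mathrm{pt}\times S_1$ and $K$ the
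canonical class of~$S_1$. Then $H^2(S_1,\Z)=\Z K\oplus K^\perp$ with
$K^\perp\cong-E_8$. For $x,y\in H^2(S_1,\Z)$ we have
\[
f^2=0,\qquad f\cdot x=-(K,x)_{S_1},\qquad x\cdot y=2(x,y)_{S_1}.
\]
So $f$ and $-K$ span
$\bigl(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\bigr)\cong H$, with
orthogonal complement $-E_8(2)$. Thus $N$ is of type~A.

{\em The families of Table~\ref{fano}.} To show that $N$ is of type B we exhibit
$b^2(V)-2$ classes, independent modulo 2, whose values of $q$ and mutual products
are even. On a $\CP^1$-bundle over $\CP^1\times\CP^1$, let $f_1,f_2$ be the
pull-backs of the two rulings. They are part of a basis, and $f_1^2=f_2^2=0$,
$f_1\cdot f_2=2$. Let $u$ be the hyperplane class of $\CP^3$ or of the quadric
$Q$, so that $u^2=4$ or $6$ respectively. Let $e_i$ be the exceptional classes
over the centres marked $*$ in the table. They have square $-2$ and are
orthogonal to $u$ and to each other. The following classes will do.
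\[
\begin{array}{l|l}
\text{family}&\text{classes}\\\hline
b^2=4,\text{ other than 4.4 and 4.12}&f_1,\ f_2\\
4.4&u+e_1,\ u+e_2\\
4.12&u,\ e_1+e_2\\
5.1&u+e_1,\ u+e_2,\ u+e_3\\
5.2&f_1,\ f_2,\ e_1+e_2
\end{array}
\]
In each row the classes are part of a basis of $L(V)$. In the rows 4.4 and 5.1 we
have $q(u+e_i)=2$, and the mutual products equal~6. In the row 4.12 we have
$q(u)=2$ and $q(e_1+e_2)=-2$, and the product is zero. In the row 5.2 the two
centres are homologous, so $f_k\cdot(e_1+e_2)=2f_k\cdot e_1$ is even, and again
$q(e_1+e_2)=-2$.
\end{proof}

\section{Compact irreducible $G_2$-manifolds}
\label{g2mfds}

For a primitive sublattice $N\subset L$ of signature $(1,r-1)$, put
\[
\Omega_N=\{[\omega]\in\mathbb P(N^\perp\otimes\CX):\ \omega^2=0,\
\omega\cdot\bar\omega>0\}.
\]
This domain has two connected components, exchanged by complex conjugation. Let
$\Gamma_N$ be the group of isometries of $L$ fixing $N$ pointwise. The quotient
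$\Gamma_N\backslash\Omega_N$ is a quasi-projective variety, and the periods of
ample $N$-polarized $K3$ surfaces form a dense Zariski open subset of
it~\cite{Do}. As in~\cite{KL}, the moduli space $\KK(N)$ comprises these surfaces
for all primitive embeddings of $N$, and its Zariski open subsets are understood
to be dense.

Let a block have polarizing lattice isometric to $N$. A {\em marked deformation}
is a deformation $(\oW',D')$ with an isometry $\mu:H^2(D',\Z)\to L$ carrying its
polarizing lattice onto~$N$. Its period is $\mu(H^{2,0}(D'))\in\Omega_N$. To say
that the deformations {\em fill a Zariski open subset of $\KK(N)$} is to say
that, for each primitive embedding $N\subset L$, these periods cover a dense
Zariski open subset of $\Gamma_N\backslash\Omega_N$.

\begin{theorem}[{\cite[theorem~5.3]{KL}}]\label{main}
For $j=1,2$, let $(\oW_j,D_j)$ be a block with polarizing lattice $L_j$, whose
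deformations fill a Zariski open subset of $\KK(L_j)$. Assume one of the
following.
\begin{enumerate}
\item There is an embedding $L_1\oplus L_2\to L$ which is primitive on
each~$L_j$.
\item Each block is of Fano type, or of non-symplectic type with $r_j\le5$ or
$(r_j,a_j,\delta_j)=(10,8,0)$.
\end{enumerate}
Then the blocks have deformations which satisfy the matching condition with
$n=0$. Their connected sum $M$ is a compact irreducible $G_2$-manifold with
$b^2(M)=d_1+d_2$.
\end{theorem}

The hypothesis speaks only of periods, whereas a matching also involves K\"ahler
classes. The next lemma supplies them. Its conclusion is known for the threefolds
in (b) and is taken as a hypothesis in \cite[\S 6]{CHNP}; we prove it in order to
cover arbitrary blocks in~(a).

\begin{lemma}\label{cone}
Let the deformations of a block fill a Zariski open subset of $\KK(N)$, and fix a
primitive embedding $N\subset L$. There are a component $\Omega^+$ of $\Omega_N$,
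a proper closed analytic subset $Z\subset\Omega^+$ and a non-empty open cone
$C\subset N\otimes\RE$ with the following property. Every point of $\Omega^+-Z$
is the period of a marked deformation for which all classes in $\mu^{-1}(C)$ are
restrictions of K\"ahler classes of~$\oW'$.
\end{lemma}

\begin{proof}
Since $h^{2,0}(\oW')=0$, each deformation has very ample classes $A_1,\dots,A_r$
whose restrictions to $D'$ are a rational basis of its polarizing lattice. They
embed $\oW'$ in a product of projective spaces. By stratifying the flag Hilbert
schemes of these products we get countably many smooth families, over smooth
connected quasi-projective bases $B$, which contain all such
$(\oW',D',A_1,\dots,A_r)$. We keep only the families containing one of them.
Every fibre of such a family is then a deformation of our block, since the
conditions defining a block are preserved in smooth projective families of pairs.

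A marking of one fibre sends the classes $A_i|_{D'}$ to some
$k=(k_1,\dots,k_r)\in N^r$. By parallel transport every fibre has a marking with
the same $k$, unique up to~$\Gamma_N$. So $(B,k)$ defines a period map
$B\to\Gamma_N\backslash\Omega_N$. It is algebraic by Borel's theorem \cite{Bo},
which says that a holomorphic map from a smooth quasi-projective variety to a
torsion-free arithmetic quotient of a bounded symmetric domain is algebraic; one
applies it on a finite cover of~$B$.

The images of these countably many maps are constructible, and together they
cover a dense Zariski open set. Hence one of them contains a non-empty Zariski
open set~$U$. Take for $\Omega^+$ a component meeting the preimage of $U$, for
$Z$ the complement of this preimage in $\Omega^+$, and for $C$ the open cone
spanned by the corresponding~$k_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions \ref{types} and~\ref{perp}, (b) implies (a). So let $L_1,L_2$ be
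perpendicular primitive sublattices of $L$, and take $\Omega_j^+,Z_j,C_j$ from
Lemma~\ref{cone}. The lattice $T=(L_1\oplus L_2)^\perp$ has positive index
$3-2=1$. Choose $\kappa_1\in C_1$, $\kappa_2\in C_2$ and $v\in T\otimes\RE$, each
of square~1, and put
\[
\omega_1=[\kappa_2+iv]\in\Omega_{L_1},\qquad
\omega_2=[\kappa_1-iv]\in\Omega_{L_2}.
\]
Composing markings with $-1$ preserves their periods, so we are free to replace
$(C_j,\kappa_j)$ by $(-C_j,-\kappa_j)$. This conjugates $\omega_{3-j}$ and leaves
$\omega_j$ alone. We may therefore assume that $\omega_j\in\Omega_j^+$ for
both~$j$.

We next move the triple $(\kappa_1,\kappa_2,v)$ so that $\omega_j\notin Z_j$. Let
it vary in the complex manifold $X$ of triples of vectors of square~1 in
$L_1\otimes\CX$, $L_2\otimes\CX$ and $T\otimes\CX$. Near the chosen point, the
formulae above define holomorphic maps $\omega_j:X\to\Omega_j^+$. These maps are
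open. Indeed, $L_1^\perp\otimes\CX=(L_2\oplus T)\otimes\CX$, so each point near
$\omega_1$ is $[x+iy]$ with $x$ near $\kappa_2$, $y$ near $v$ and $x^2=1$, and
the equation $(x+iy)^2=0$ gives $y^2=1$. The same holds for~$\omega_2$.

Let $g_j$ be a non-zero holomorphic germ at $\omega_j$ which vanishes on $Z_j$.
By openness, the germ $(g_1\circ\omega_1)(g_2\circ\omega_2)$ on $X$ is non-zero.
In suitable local coordinates the real points of $X$ form
$\RE^{19}\subset\CX^{19}$, and a non-zero holomorphic germ cannot vanish
on~$\RE^{19}$. So there are real triples, arbitrarily near the chosen one, with
$\omega_j\in\Omega_j^+-Z_j$ for both~$j$. Fix one for which still
$\kappa_j\in C_j$.

Lemma~\ref{cone} now gives marked deformations $(\oW_j',D_j',\mu_j)$ with periods
$\omega_j$, such that $\mu_j^{-1}(\kappa_j)$ is the restriction of a K\"ahler
class. The triples
\[
\mu_1^{-1}(\kappa_1,\kappa_2,v),\qquad\mu_2^{-1}(\kappa_2,\kappa_1,-v)
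\]
and the isometry $h=\mu_1^{-1}\mu_2$ satisfy Definition~\ref{matching}. Since
$L_1\cap L_2=0$, we have $n=0$. Theorem~\ref{glue} and \eqref{b2} complete the
proof.
\end{proof}

\begin{remark}
One may prefer to count the embedding in $L$ as part of the polarization. The
proof is unchanged, with (a) referring to the given embeddings up to isometry
of~$L$. In (b) the two conventions agree, because the ranks are at most 10 and
the primitive embeddings are then unique \cite[theorem~1.14.4]{Ni1}.
\end{remark}

\appendix
\section*{Appendix. Fano threefolds with $b^2\ge4$}

By Mori and Mukai~\cite{MM}, a smooth Fano threefold with $b^2\ge4$ is either a
product $\CP^1\times S_k$ with $1\le k\le6$, or belongs to one of the families in
Table~\ref{fano}. The lattice $L(V)$ is a deformation invariant, so one
description of each family suffices. The numbering is that of~\cite{Be}, where
the blow-downs used here are also recorded. The first digit is $b^2(V)$.

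In the table, $Q\subset\CP^4$ is a smooth quadric and $F_1$ is the blow-up of
$\CP^2$ in a point. We write $Y$ for the blow-up of $\CP^3$ in two disjoint
lines, and $P$ for the blow-up in its vertex of the cone over a smooth quadric
surface. Each of $(\CP^1)^3$, $\CP^1\times F_1$, $Y$ and $P$ is a $\CP^1$-bundle
over $\CP^1\times\CP^1$. An {\em exceptional line} is a fibre of the exceptional
divisor over a point of a blown-up curve.

\begin{table}[h]
\caption{The remaining Fano threefolds with $b^2=4,5$}\label{fano}
\small
\begin{tabular}{|l|l|p{6.1cm}|}
\hline
family&$-K_V^3$&$V$ is the blow-up of\\\hline
4.1, 4.3, 4.8, 4.10, 4.13&24, 30, 38, 42, 26&$(\CP^1)^3$ in a curve\\\hline
4.5, 4.7, 4.11&32, 36, 44&$\CP^1\times F_1$ in a curve\\\hline
4.6, 4.9&34, 40&$Y$ in a curve\\\hline
4.2&28&$P$ in a curve\\\hline
4.4&32&$Q$ in two points$^*$, then in the proper transform of a conic through
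them\\\hline
4.12&46&$\CP^3$ in a line, then in two exceptional lines$^*$\\\hline
5.1&28&$Q$ in a conic, then in three exceptional lines$^*$\\\hline
5.2&36&$Y$ in two exceptional lines$^*$ over the same line of $\CP^3$\\\hline
\end{tabular}
\end{table}

\end{document}
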